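\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Propagation of chaos for the degenerate Keller--Segel system]{A Short Proof of Propagation of Chaos\\ for the Degenerate Keller--Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

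\begin{abstract}
Chen, Gvozdik and Li derived the degenerate Keller--Segel system from a moderately interacting stochastic particle system. Their main theorem gives convergence of trajectories in expectation under a logarithmic cut-off of the aggregation potential, and in probability under an algebraic one. We obtain both statements from a single estimate. The empirical measure is compared with the mean-field density in a smoothed Riesz energy norm. This norm controls the error in the drift and the local density of the particles, and it is in turn controlled by their mean-square displacement. Gr\"onwall's inequality then closes the argument. The proof treats the Coulomb kernel like the others, allows zero noise and any time horizon, and gives convergence in expectation under the algebraic cut-off as well.
\end{abstract}

\maketitle

\section{Introduction}

Particle systems of mean-field type give microscopic descriptions of many non-local evolution equations, among them the chemotaxis model of Keller and Segel \cite{KS}. We consider its version with porous medium diffusion on $\R^d$, $d\ge3$:
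\begin{equation}\label{pde}
\partial_t u=\sigma\Delta u-\nabla\cdot\big(u\,b_0[u]\big),\qquad b_0[u]=K*u-\nabla p(u),\qquad u(0)=u_0^\sigma .
\end{equation}
Here $\sigma\ge0$, $u_0^\sigma\in C_0^\infty(\R^d)$ is a probability density, and
\[
p(r)=\frac{m}{m-1}r^{m-1},\qquad K(x)=\nabla\Phi_\vartheta(x)=C_{d,\vartheta}\frac{x}{|x|^\vartheta},\qquad \frac d2+1\le\vartheta\le d .
\]
The case $\vartheta=d$ is the Coulomb case. Chen, Gvozdik and Li studied this equation in \cite{CGL1} and derived it from a particle system in \cite{CGL2}. Our aim is a short proof of the main result of the second paper, \cite[Theorem 1]{CGL2}.

Coupling particles with independent copies of the limit process is classical; see \cite{Szn}. Porous medium equations were obtained from moderate interactions by Oelschl\"ager \cite{Oel} and Philipowski \cite{Phi}. For singular forces with an algebraic cut-off, Lazarovici and Pickl \cite{LP} estimated the largest displacement among the particles, and \cite{CGL2,CHJ} follow that route. In the Coulomb case a first-order system then loses a factor $N^{CT}$, which matters for large $T$. Hu, Yang, Chen and Zhang \cite{HYCZ} recently removed this loss for $\sigma>0$, without pressure and for a wider range of cut-offs than ours. Building on \cite{CP}, they use restarted processes and heat kernel bounds. Kim and Park \cite{KP} reach algebraic scalings for the pressure in a different particle model, which is a gradient flow.

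We use the regularization of \cite{CGL2}. Let $V$ be a radial probability density in the Schwartz class, and let $V^\eps=\eps^{-d}V(\cdot/\eps)$. Set $K^\eps=\nabla\Phi_\vartheta*V^\eps$. If $\vartheta=d$, one may first replace $\Phi_d(|x|)$ by $\Phi_d(\max\{|x|,\eps\})$. By Newton's theorem this replacement is convolution with the uniform probability measure on the sphere of radius $\eps$. Thus in every case
\[
K^\eps=K*\rho^\eps\quad\text{for a fixed probability density $\rho$ in the Schwartz class.}
\]
Let $\eps_k,\eps_p>0$ and $\lambda=\eps_p^d/2$. The truncated pressure $p_\lambda\in C^2([0,\infty))$ equals $p$ on $[0,1/\lambda)$ and satisfies
\begin{equation}\label{plambda}
|p_\lambda'|+|p_\lambda''|\le C\lambda^{2-m}\quad\text{on }[0,\|V^{\eps_p}\|_\infty].
\end{equation}
For a probability measure $\nu$, define the regularized drift
\[
b[\nu]=K^{\eps_k}*\nu-\nabla p_\lambda(V^{\eps_p}*\nu).
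\]
Let $\zeta^1,\dots,\zeta^N$ be i.i.d.\ with density $u_0^\sigma$, and let $B^1,\dots,B^N$ be independent Brownian motions, independent of the $\zeta^i$. The interacting particle system is
\begin{equation}\label{X}
dX^i_t=b[\mu_t](X^i_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad X^i_0=\zeta^i,\qquad \mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Its coefficients are bounded and Lipschitz, so it has a unique strong solution. The intermediate particle system is
\begin{equation}\label{Xbar}
d\bar X^i_t=b[v_t](\bar X^i_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad \bar X^i_0=\zeta^i,
\end{equation}
where $v$ solves the non-local equation
\begin{equation}\label{pdev}
\partial_t v=\sigma\Delta v-\nabla\cdot\big(v\,b[v]\big),\qquad v(0)=u_0^\sigma .
\end{equation}
The limiting particle system is
\begin{equation}\label{Y}
dY^i_t=b_0[u_t](Y^i_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad Y^i_0=\zeta^i .
\end{equation}
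In \cite{CGL2} the objects $u$, $v$ and $Y^i$ are denoted by $u^\sigma$, $u^{\eps,\sigma}$ and $\hat X^{i,\sigma}$. As in that paper, the regularity of $u$ and $v$ is a hypothesis.

\begin{assumption}\label{ass}
For some $s>\frac d2+2$, problems \eqref{pde} and \eqref{pdev} have nonnegative weak solutions $u,v\in L^\infty(0,T;L^1\cap H^s(\R^d))$, and $\|u-v\|_{L^\infty(0,T;H^s)}\le C(\eps_k+\eps_p)$.
\end{assumption}

We take $u$ and $v$ weakly continuous in time. Mass is conserved, so $u_t$ and $v_t$ are probability densities. The moment condition in \cite[Assumption 1]{CGL2} will not be needed. Throughout, constants are independent of $N$, $\eps_k$ and $\eps_p$.

\begin{theorem}[{\cite[Theorem 1]{CGL2}}]\label{main}
Let $T>0$, $\sigma\ge0$, and $m=2$ or $m\ge3$. Under Assumption \ref{ass}, problem \eqref{Y} has a unique strong solution, and $Y^i_t$ has density $u_t$. Moreover:
\begin{enumerate}
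\item[(a)] If $\vartheta=d$, $\eps_k=(\alpha_k\ln N)^{-\frac1d}$ and $\eps_p=(\alpha_p\ln N)^{-\frac1{dm-d+2}}$ with $\alpha_k,\alpha_p>0$, then
\[
\sup_{t\le T}\max_{i\le N}\E|X^i_t-Y^i_t|^2\le C(\eps_k+\eps_p)^2 .
\]
\item[(b)] Let $\frac d2+1\le\vartheta\le d$ and $0<\beta_k<\frac1{2(\vartheta+1)}$. If $\eps_k\ge N^{-\beta_k}$, $\eps_p\ge(\ln N)^{-\frac1{2+d(2+|m-3|)}}$ and $\eps_k=O(\eps_p)$, then
\[
\sup_{t\le T}\P\Big(\max_{i\le N}|X^i_t-Y^i_t|>\eps_p^{1/2}\Big)\le C\eps_p^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have written out three conventions that \cite{CGL2} uses in its proofs but does not put in its statement. Its kernel estimates take $V$ supported in the unit ball. Its Section 3 uses bounds on $p_\lambda$ that imply \eqref{plambda}; they hold for $p_\lambda(r)=\lambda^{1-m}p_1(\lambda r)$. The last line of its proof of (b) uses $\eps_k=O(\eps_p)$. Without some upper bound on $\eps_k$, statement (b) is false; see Remark \ref{necessary}. The smallness of $\alpha_k+\alpha_p$, assumed in \cite{CGL2}, is not needed.
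\end{remark}

Both parts follow from one stronger statement.

\begin{theorem}\label{strong}
Let $T,\sigma,m$ be as in Theorem \ref{main}, let $\frac d2+1\le\vartheta\le d$, and let Assumption \ref{ass} hold. Put $\kappa=dm-d+2-\vartheta$, and fix $0<\beta<\frac1{2\vartheta}$ and $0<\alpha<\frac1\kappa$. There are constants $N_0$, $\eps_0$ and $C_0$ such that, whenever
\begin{equation}\label{regime}
N\ge N_0,\qquad N^{-\beta}\le\eps_k\le1,\qquad(\ln N)^{-\alpha}\le\eps_p\le\eps_0,
\end{equation}
the error $\mathcal E=\sup_{t\le T}\max_{i\le N}|X^i_t-Y^i_t|$ satisfies, for every $\gamma>0$,
\[
\E[\mathcal E^2]\le C(\eps_k+\eps_p)^2,\qquad \P\big(\mathcal E>C_0(\eps_k+\eps_p)\big)\le C(\gamma)N^{-\gamma}.
\]
\end{theorem}

Since the $Y^i$ are independent, we obtain the following at once.

\begin{corollary}[Propagation of chaos]
Under \eqref{regime}, the quadratic Wasserstein distance between the law of $(X^1_t,\dots,X^l_t)$ and $u_t^{\otimes l}$ is at most $C\sqrt l\,(\eps_k+\eps_p)$, for all $t\le T$ and $l\le N$.
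\end{corollary}

The proof runs Gr\"onwall's inequality on the mean-square displacement and passes to the maximum only at the end. One Fourier weight dominates the three kernels $K^{\eps_k}$, $V^{\eps_p}$ and $\nabla V^{\eps_p}$, and one application of Schur's test handles all of them. The only probabilistic estimate is the moment bound for an average of bounded independent variables. This replaces the two separate arguments of \cite[Sections 3 and 4]{CGL2}, including the pointwise kernel bounds, the Taylor expansion and the four families of exceptional sets. No logarithm appears in the Coulomb case. We also reach the whole stated range of $\beta_k$; the parameter constraints in Step 3 of \cite[Section 4]{CGL2} are compatible only when $\beta_k<\frac1{4\vartheta}$.

Several of the ideas are known. The use of discrete $\ell^p$ norms to exploit cancellation in $\nabla K$ comes from vortex methods \cite{BM,Long}. Huang and Liu \cite{HL} applied it to a blob method for the Keller--Segel equation. Lemma \ref{transport} below is a discrete form of Loeper's inequality \cite{Loe}. The closest argument is that of Lazarovici \cite{Laz} for the Vlasov--Poisson system. He combines Loeper's inequality with a density bound that holds while a quadratic transport distance stays below $\eps^{1+d/2}$. Our norm is a smoothed modulated energy, as in \cite{Oel,Ser,CHJ}, although we never compute its time derivative. What we add is a weight for which the force bound, the density bound and the law of large numbers each take a few lines.

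Section \ref{sec2} solves \eqref{Xbar} and \eqref{Y} and compares them. Section \ref{sec3} compares \eqref{X} with \eqref{Xbar}, and Section \ref{sec4} deduces the theorems. We do not revisit the $L^q$ estimates for marginals, which are a separate theorem of \cite{CGL2}.

\section{The Particle Models \eqref{Xbar} and \eqref{Y}}\label{sec2}

From now on $m=2$ or $m\ge3$, so that $p\in C^2([0,\infty))$, and Assumption \ref{ass} holds. We write $\hat f(\xi)=\int e^{-i\xi\cdot x}df(x)$. Then $|\hat K(\xi)|=c|\xi|^{\vartheta-d-1}$, which is locally integrable. Splitting at $|\xi|=1$ and using Cauchy--Schwarz outside the unit ball, we get for $w\in L^1\cap H^s$
\begin{equation}\label{sob}
\|K*w\|_{W^{1,\infty}}+\|w\|_{W^{2,\infty}}\le C\int\big(|\xi|^{\vartheta-d-1}+|\xi|^2\big)|\hat w|\,d\xi\le C\Big(\sup_{|\xi|\le1}|\hat w|+\|w\|_{H^s}\Big).
\end{equation}
For $w=u_t$ and $w=v_t$ the right-hand side is bounded uniformly in $t\le T$ and $\eps_k,\eps_p\le1$. We can therefore fix $\eps_0\le1$ such that $\|v_t\|_\infty<1/\lambda$ whenever $\eps_p\le\eps_0$. In this section $\eps_k\le1$ and $\eps_p\le\eps_0$, so $p_\lambda$ may be replaced by $p$ in $b[v_t]$. By \eqref{sob},
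\begin{equation}\label{lip}
\|b_0[u_t]\|_{W^{1,\infty}}+\|b[v_t]\|_{W^{1,\infty}}\le C .
\end{equation}

\begin{proposition}[Solvability]\label{solv}
Problems \eqref{Xbar} and \eqref{Y} have unique strong solutions. The densities of $\bar X^i_t$ and $Y^i_t$ are $v_t$ and $u_t$, respectively.
\end{proposition}

\begin{proof}
Existence and uniqueness follow from \eqref{lip}. Let $g$ be either drift. By It\^o's formula, the law of the process solves the linear equation $\partial_tf=\sigma\Delta f-\nabla\cdot(gf)$. So does the corresponding function $v$ or $u$, with the same initial value. Let $f_t$ be the difference of these two solutions.

Mollify $g$ in time and space. This gives smooth drifts $g_n$ that obey \eqref{lip} and satisfy $g_n(\tau,\cdot)\to g(\tau,\cdot)$ pointwise for almost every $\tau$. Fix $t$ and $\psi\in C_0^\infty$. Put $\varphi_n(\tau,x)=\E\,\psi(Z^{\tau,x}_t)$, where $Z^{\tau,x}$ has drift $g_n$ and noise $\sqrt{2\sigma}B$, and starts from $x$ at time $\tau$. The flow is smooth in $x$, with Lipschitz constant at most $e^{CT}$. Hence, for any $\sigma\ge0$, the function $\varphi_n\in C_b^{1,2}$ solves $\partial_\tau\varphi_n+\sigma\Delta\varphi_n+g_n\cdot\nabla\varphi_n=0$, and $|\nabla\varphi_n|\le e^{CT}\|\nabla\psi\|_\infty$. Testing with $\varphi_n$ gives
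\[
\int\psi\,df_t=\int_0^t\!\int(g-g_n)\cdot\nabla\varphi_n\,df_\tau\,d\tau\longrightarrow0
\]
by dominated convergence. Thus $f_t=0$.
\end{proof}

\begin{proposition}[Error between \eqref{Xbar} and \eqref{Y}]\label{bias}
Almost surely,
\[
\sup_{t\le T}\max_{i\le N}|\bar X^i_t-Y^i_t|\le C(\eps_k+\eps_p).
\]
\end{proposition}

\begin{proof}
Let $D(t)=\|\bar X^i_t-Y^i_t\|_{L^\infty(\Omega)}$. The noises cancel and the drifts are bounded, so $D$ is finite and continuous. Proposition \ref{solv} gives $|\hat v_t(\xi)-\hat u_t(\xi)|\le|\xi|D(t)$. Hence \eqref{sob} and Assumption \ref{ass} yield
\[
\|K*(v_t-u_t)\|_\infty\le C\big(D(t)+\eps_k+\eps_p\big).
\]
Mollification at scale $\eps$ changes a Lipschitz function by $O(\eps)$. Therefore
\[
\|(K^{\eps_k}-K)*v_t\|_\infty+\|V^{\eps_p}*v_t-u_t\|_{W^{1,\infty}}\le C(\eps_k+\eps_p).
\]
Together these bounds give $\|b[v_t]-b_0[u_t]\|_\infty\le C(D(t)+\eps_k+\eps_p)$. By \eqref{lip},
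\[
D(t)\le C\int_0^t\big(D(\tau)+\eps_k+\eps_p\big)\,d\tau .
\]
Gr\"onwall's inequality and the continuity of the paths finish the proof.
\end{proof}

\section{Trajectory Estimates with the Algebraic Cut-off}\label{sec3}

\begin{proposition}[Error between \eqref{X} and \eqref{Xbar}]\label{fluct}
Assume \eqref{regime}, and let $\bar{\mathcal E}=\sup_{t\le T}\max_{i\le N}|X^i_t-\bar X^i_t|$. Then for every $\gamma>0$,
\[
\P\big(\bar{\mathcal E}>N^{-\beta}\big)\le C(\gamma)N^{-\gamma},\qquad \E[\bar{\mathcal E}^2]\le CN^{-2\beta}.
\]
\end{proposition}

The proof rests on three deterministic lemmas. Put
\[
\eps=N^{-\beta},\qquad h=\eps^{1+\vartheta/2},\qquad\Lambda=\eps_p^{-\kappa}.
\]
For $N_0$ large we have $\eps\le\min\{\eps_k,\eps_p\}$. Define a weight, and a norm on finite signed measures, by
\[
\omega(\xi)=\frac{|\xi|^{\vartheta-d}}{(1+\eps^2|\xi|^2)^{d}},\qquad \|f\|_*^2=\int\frac{\omega(\xi)}{|\xi|^2}|\hat f(\xi)|^2\,d\xi .
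\]
Since $2<\vartheta<2d-2$, scaling gives
\begin{equation}\label{scal}
\int\omega(\xi)|\xi|^{j}\,d\xi=c_j\,\eps^{-\vartheta-j}<\infty,\qquad -2\le j\le2 .
\end{equation}
The identity $z^{-a}=c_a\int_0^\infty\tau^{a-1}e^{-\tau z}d\tau$, valid for $a>0$, shows that $\omega$ is a mixture of centered Gaussians with nonnegative weights. Consequently
\[
\Gamma(x):=\int e^{i\xi\cdot x}\omega(\xi)\,d\xi\ge0 .
\]
For points $\bx=(x_1,\dots,x_n)$ and real scalars or vectors $\ba=(a_1,\dots,a_n)$, write
\[
\mu_\bx=\frac1n\sum_j\delta_{x_j},\qquad M(\bx)=\max_l\frac1n\sum_j\Gamma(x_l-x_j),\qquad|\ba|_n^2=\frac1n\sum_j|a_j|^2 .
\]
The quantity $M(\bx)$ measures how strongly the points concentrate at scales above $\eps$.

\begin{lemma}[Schur's test and the density bound]\label{schur}
For all $\bx$, $\ba$ and $t\le T$,
\begin{gather}
\int\omega(\xi)\Big|\frac1n\sum_ja_je^{-i\xi\cdot x_j}\Big|^2d\xi\le M(\bx)\,|\ba|_n^2,\label{sieve}\\
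M(\bx)\le C\big(1+h^{-1}\|\mu_\bx-v_t\|_*\big).\label{dens}
\end{gather}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{sieve} equals $n^{-2}\sum_{j,l}\Gamma(x_l-x_j)\,a_j\cdot a_l$. Since $\Gamma$ is even and nonnegative, \eqref{sieve} follows from $2a_j\cdot a_l\le|a_j|^2+|a_l|^2$. Next, by Cauchy--Schwarz,
\[
M(\bx)\le\int\omega|\hat\mu_\bx|\le\int|\xi|^{\vartheta-d}|\hat v_t|+\Big(\int\omega|\xi|^2\Big)^{1/2}\|\mu_\bx-v_t\|_* .
\]
Now \eqref{sob} and \eqref{scal} give \eqref{dens}.
\end{proof}

\begin{lemma}[The norm controls the drift]\label{drift}
For every probability measure $\nu$, every $\bx$ and every $t\le T$,
\begin{align}
\|b[\nu]-b[v_t]\|_{L^2(\mu_\bx)}&\le C\Lambda\,M(\bx)^{1/2}\|\nu-v_t\|_*,\label{L2}\\
\|b[\nu]-b[v_t]\|_\infty&\le C\Lambda\,\eps^{-\vartheta/2}\|\nu-v_t\|_*.\label{Linf}
\end{align}
\end{lemma}

\begin{proof}
Let $f=\nu-v_t$. Suppose that a real kernel $G$ satisfies $|\xi||\hat G|\le A\omega$, and put $a_j=G*f(x_j)$. Fourier inversion, Cauchy--Schwarz and \eqref{sieve} give
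\[
|\ba|_n^2=\frac1{(2\pi)^d}\int\hat G\hat f\;\frac1n\sum_ja_je^{i\xi\cdot x_j}\,d\xi\le A\|f\|_*M(\bx)^{1/2}|\ba|_n .
\]
That is, $\|G*f\|_{L^2(\mu_\bx)}\le AM(\bx)^{1/2}\|f\|_*$.

For a Schwartz function $\phi$, an exponent $q\ge0$ and a scale $\ell\ge\eps$, we have
\[
|\xi|^q|\hat\phi(\ell\xi)|\le C\ell^{-q}(1+\eps^2|\xi|^2)^{-d}.
\]
Taking $(\phi,\ell,q)=(\rho,\eps_k,0)$ shows that $A=C$ is admissible for the components of $K^{\eps_k}$. Taking $(\phi,\ell)=(V,\eps_p)$ with $q=d-\vartheta+1$ and $q=d-\vartheta+2$ shows that $A=C\eps_p^{\vartheta-d-2}$ is admissible for $V^{\eps_p}$ and for the components of $\nabla V^{\eps_p}$.

Finally, \eqref{plambda} and $\|\nabla V^{\eps_p}*v_t\|_\infty\le C$ imply the pointwise bound
\[
|b[\nu]-b[v_t]|\le|K^{\eps_k}*f|+C\eps_p^{-d(m-2)}\big(|\nabla V^{\eps_p}*f|+|V^{\eps_p}*f|\big).
\]
This proves \eqref{L2}, because $d(m-2)+(d+2-\vartheta)=\kappa$. Inequality \eqref{Linf} is the case $n=1$, in which $M(\bx)=\Gamma(0)=c_0\eps^{-\vartheta}$.
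\end{proof}

\begin{lemma}[The displacement controls the norm]\label{transport}
If $\delta:=|\bx-\by|_n\le h$, then
\[
\|\mu_\bx-v_t\|_*\le2\|\mu_\by-v_t\|_*+C\delta .
\]
\end{lemma}

\begin{proof}
Let $\bx^\theta=\by+\theta(\bx-\by)$ and $S=\sup_{0\le\theta\le1}\|\mu_{\bx^\theta}-v_t\|_*$. By \eqref{scal}, $S$ is finite. We have
\[
\partial_\theta\hat\mu_{\bx^\theta}(\xi)=-i\xi\cdot\frac1n\sum_j(x_j-y_j)e^{-i\xi\cdot x_j^\theta}.
\]
Integrate in $\theta$, and apply Minkowski's inequality, \eqref{sieve} and \eqref{dens}. Since $\delta\le h$, this gives
\[
S-\|\mu_\by-v_t\|_*\le\delta\sup_\theta M(\bx^\theta)^{1/2}\le C\delta(1+S/h)^{1/2}\le C\delta+C(\delta S)^{1/2}\le C\delta+\frac S2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fluct}]
Let $\bar\mu_t$ be the empirical measure of $\bar X_t=(\bar X^1_t,\dots,\bar X^N_t)$. Set
\[
y_t=\frac{|X_t-\bar X_t|_N}{h},\qquad z_t=\frac{\|\mu_t-v_t\|_*}{h},\qquad r_t=\frac{\|\bar\mu_t-v_t\|_*}{h},\qquad Q=\int_0^T(r_t+r_t^2)\,dt .
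\]
The noises cancel, so \eqref{lip} gives
\begin{equation}\label{diff}
|X^i_t-\bar X^i_t|\le\int_0^t\Big(C|X^i_\tau-\bar X^i_\tau|+\big|(b[\mu_\tau]-b[v_\tau])(X^i_\tau)\big|\Big)d\tau .
\end{equation}

\smallskip
\underline{\textit{Step 1. The law of large numbers.}}
By Proposition \ref{solv}, $\widehat{\bar\mu_t}(\xi)-\hat v_t(\xi)$ is an average of $N$ independent centered variables bounded by $2$. Its norm in $L^q(\Omega)$ is therefore at most $C_qN^{-1/2}$ for every $q\ge2$, by the Marcinkiewicz--Zygmund inequality. Minkowski's inequality in $L^{q/2}(\Omega)$ and \eqref{scal} give
\[
\|r_t\|_{L^q(\Omega)}^2\le\frac{C_q}{Nh^2}\int\frac{\omega}{|\xi|^2}=\frac{C_q}{N\eps^{2\vartheta}}=C_qN^{-4\eta},\qquad \eta:=\frac{1-2\vartheta\beta}4>0 .
\]
Hence $\|Q\|_{L^q(\Omega)}\le C_qN^{-2\eta}$ for every $q\ge2$. By Markov's inequality, the event $\mathcal G=\{Q\le N^{-\eta}\}$ satisfies $\P(\mathcal G^c)\le C(\gamma)N^{-\gamma}$ for every $\gamma>0$.

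\smallskip
\underline{\textit{Step 2. The mean-square displacement.}}
Suppose that $y\le1$ on $[0,t]$. Lemma \ref{transport} gives $z\le2r+Cy$ on this interval. Take the norm $|\cdot|_N$ in \eqref{diff}, and use \eqref{L2} and \eqref{dens} with $\bx=X_\tau$. We obtain
\[
y_t\le C\int_0^t\big(y_\tau+\Lambda(1+z_\tau)^{1/2}z_\tau\big)d\tau\le C\Lambda\Big(Q+\int_0^ty_\tau\,d\tau\Big),
\]
where we used $(1+z)^{1/2}z\le z+z^2\le C(r+r^2+y)$. Gr\"onwall's inequality gives $y_t\le C\Lambda e^{C\Lambda}Q$.

Since $\Lambda\le(\ln N)^{\alpha\kappa}$ and $\alpha\kappa<1$, we have $C\Lambda e^{C\Lambda}\le N^{\eta/2}$ once $N_0$ is large. So, on $\mathcal G$, the bound $y\le1$ on $[0,t]$ improves to $y_t\le N^{-\eta/2}<1$. The function $y$ is continuous and $y_0=0$. It follows that, on $\mathcal G$,
\begin{equation}\label{small}
\sup_{t\le T}y_t\le N^{-\eta/2},\qquad\text{and hence}\qquad\int_0^Tz_t\,dt\le CN^{-\eta/2}.
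\end{equation}

\smallskip
\underline{\textit{Step 3. The largest displacement.}}
Apply Gr\"onwall's inequality to \eqref{diff} for each $i$, and use \eqref{Linf}. Since $\eps^{-\vartheta/2}h=\eps$,
\[
\bar{\mathcal E}\le C\Lambda\eps\int_0^Tz_t\,dt .
\]
On $\mathcal G$ this is at most $\eps$ for $N_0$ large, by \eqref{small}. This proves the first claim.

Everywhere on $\Omega$, the bound $|\hat\mu_t-\hat v_t|\le2$ and \eqref{scal} give $z_t\le C\eps^{-\vartheta}\le CN^{1/2}$, so $\bar{\mathcal E}\le CN\eps$. Taking $\gamma=2$, we conclude that $\E[\bar{\mathcal E}^2]\le\eps^2+CN^2\eps^2\,\P(\mathcal G^c)\le C\eps^2$.
\end{proof}

\section{Convergence in Expectation and in Probability}\label{sec4}

\begin{proof}[Proof of Theorem \ref{strong}]
Proposition \ref{bias} gives $\mathcal E\le\bar{\mathcal E}+C(\eps_k+\eps_p)$ almost surely. Now apply Proposition \ref{fluct} and recall that $N^{-\beta}\le\eps_k$.
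\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Solvability is Proposition \ref{solv}. Fix $\alpha$ with $\frac1{dm-d+2}<\alpha<\frac1\kappa$.

(a) Take any $0<\beta<\frac1{2d}$. Then \eqref{regime} holds for all large $N$, and Theorem \ref{strong} gives the claim. The finitely many remaining $N$ only affect the constant, because the drifts are bounded.

(b) Take $\beta=\beta_k$. Since $2+d(2+|m-3|)\ge dm-d+2$, we have $\eps_p\ge(\ln N)^{-\alpha}$ for $N\ge3$. The claim is trivial when $\eps_p$ exceeds a fixed positive constant, and this includes all $N<N_0$. For small $\eps_p$, condition \eqref{regime} holds and $C_0(\eps_k+\eps_p)\le\eps_p^{1/2}$. Theorem \ref{strong} then gives $\P(\mathcal E>\eps_p^{1/2})\le CN^{-1}\le C\eps_p^{1/2}$.
\end{proof}

\begin{remark}\label{necessary}
The proof of (b) needs only $\eps_k=o(\eps_p^{1/2})$, but some upper bound is necessary. Let $\sigma>0$, keep $\eps_k\le1$ fixed, and let $\eps_p\to0$ as in (b), with Assumption \ref{ass} in force. If the conclusion of (b) held, Proposition \ref{fluct} would give $\bar X^1_t\to Y^1_t$ in probability for each $t$. Then $v_t\to u_t$ weakly, and also in $C^1_{\rm loc}$ by the $H^s$ bound. Passing to the limit in \eqref{Xbar} gives $((K^{\eps_k}-K)*u_t)(Y^1_t)=0$ almost surely, for almost every $t$. By Girsanov's theorem $Y^1_t$ has full support, so $(\hat\rho(\eps_k\xi)-1)\hat u_t(\xi)=0$ for $\xi\ne0$. This is impossible, since $|\hat\rho|<1$ away from the origin, while $\hat u_t$ is continuous with $\hat u_t(0)=1$.
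\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} J.~T. Beale and A. Majda, Vortex methods. II. Higher order accuracy in two and three dimensions, \emph{Math. Comp.} 39 (1982), 29--52.

\bibitem{CP} A. Ca\~nizares-Garc\'ia and P. Pickl, Microscopic derivation of the Keller--Segel equation in the sub-critical regime, preprint, 2017.

\bibitem{CGL1} L. Chen, V. Gvozdik and Y. Li, Rigorous derivation of the degenerate parabolic-elliptic Keller--Segel system from a moderately interacting stochastic particle system. Part I: Partial differential equation, arXiv:2301.07640.

\bibitem{CGL2} L. Chen, V. Gvozdik and Y. Li, Rigorous derivation of the degenerate Keller--Segel system from a moderately interacting stochastic particle system. Part II: Propagation of chaos, arXiv:2302.08763.

\bibitem{CHJ} L. Chen, A. Holzinger and A. J\"ungel, Fluctuations around the mean-field limit for attractive Riesz potentials in the moderate regime, arXiv:2405.15128.

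\bibitem{HYCZ} J. Hu, Y. Yang, L. Chen and Z. Zhang, Mean-field error bounds for random batch particle systems with mollified Coulomb-type forces, arXiv:2612.09293.

\bibitem{HL} H. Huang and J.-G. Liu, Error estimate of a random particle blob method for the Keller--Segel equation, \emph{Math. Comp.} 86 (2017), 2719--2744.

\bibitem{KS} E.~F. Keller and L.~A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{KP} I. Kim and S. Park, Convergence of particle systems to the porous medium equation in the full moderate interaction regime, arXiv:2612.15945.

\bibitem{Laz} D. Lazarovici, The Vlasov--Poisson dynamics as the mean field limit of extended charges, \emph{Comm. Math. Phys.} 347 (2016), 271--289.

\bibitem{LP} D. Lazarovici and P. Pickl, A mean field limit for the Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.

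\bibitem{Loe} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{Long} D.-G. Long, Convergence of the random vortex method in two dimensions, \emph{J. Amer. Math. Soc.} 1 (1988), 779--804.

\bibitem{Oel} K. Oelschl\"ager, Large systems of interacting particles and the porous medium equation, \emph{J. Differential Equations} 88 (1990), 294--346.

\bibitem{Phi} R. Philipowski, Interacting diffusions approximating the porous medium equation and propagation of chaos, \emph{Stochastic Process. Appl.} 117 (2007), 526--538.

\bibitem{Ser} S. Serfaty, Mean field limit for Coulomb-type flows, \emph{Duke Math. J.} 169 (2020), 2887--2935.

\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

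\end{thebibliography}

\end{document}
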